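# Fibre products of differential schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the category of differential schemes of Keigher and Kovacic does not have fibre products, settling a question left open by Kovacic. We then characterize, in characteristic zero, the bases over which all fibre products exist. These include everything of finite type over a field of constants or a differentially closed field, but they do not include every differential field. The same method determines when an affine differential scheme is the spectrum of its ring of global sections.

## 1. Introduction

Solution sets of algebraic differential equations have been studied geometrically since the work of Ritt and Kolchin, and it is an old ambition to base this geometry on schemes. The most direct attempt is due to Keigher [Ke1] and was developed by Kovacic [Ko1, Ko2]. One restricts the structure sheaf of $\operatorname{Spec}R$ to the set $\operatorname{diffspec}R$ of prime differential ideals. A *differential scheme* is then a space glued from such pieces.

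Difficulties appear with the very first construction. Fibre products of ordinary schemes are glued from tensor products, which works because morphisms of affine schemes come from ring homomorphisms. A morphism $\operatorname{diffspec}R\to\operatorname{diffspec}T$, however, is a homomorphism from $T$ to the ring $\widehat R$ of global sections. The canonical map $R\to\widehat R$ is in general neither injective nor surjective [Ko2].

Kovacic [Ko1, §14] constructed fibre products for the so-called AAD schemes, built from rings in which annihilators are differential ideals. The general case remained open, and Bardavid [Ba, §1.1] lists it as the first of two basic problems of the theory. The second concerns $\widehat R$ itself. Under additional hypotheses, taking global sections a second time changes nothing ([Bu, Theorem 2.6], [Ko1, Theorem 10.6]). Trushin [Tr] proved that $\operatorname{diffspec}\widehat R\to\operatorname{diffspec}R$ is a homeomorphism whenever $R\supseteq\mathbb Q$. Other authors have changed the definition, using a different sheaf [CF] or ordinary schemes with a vector field [Ba, NT]. We keep the original one.

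We trace both problems to a single phenomenon. Two points of $\operatorname{diffspec}R$ may contain a common prime that is not differential. The germs of a section at the two points can be compared at this prime, and they need not agree. The sections for which they always agree, which we call *single-valued*, can be adjoined to $R$ without changing its spectrum. The others obstruct fibre products.

What makes this obstruction usable is that single-valuedness can be forced. A section that can be integrated infinitely many times is single-valued in every affine chart. By adjoining integrals we turn the obstruction into a necessary and sufficient condition.

Part I studies single-valued sections, Part II proves the non-existence results, and Part III characterizes the bases over which fibre products exist.

## 2. Main results

We fix a set $\Delta=\{\delta_1,\dots,\delta_d\}$ of commuting derivations, $d\ge1$. All rings are commutative $\mathbb Q$-algebras with an action of $\Delta$, and all homomorphisms commute with $\Delta$. The negative results remain valid among differential schemes of arbitrary characteristic, since anything that maps to a differential scheme over $\mathbb Q$ is itself over $\mathbb Q$.

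**Theorem 2.1.** *Let $k$ be a $\Delta$-field and let $Z=\operatorname{diffspec}k\{y_1,y_2,\dots\}$. There are a $k$-algebra $R$, differentially generated by four elements, and a $k$-morphism $\operatorname{diffspec}R\to Z$ whose fibre product with the origin $\operatorname{diffspec}k\to Z$ does not exist in the category of differential schemes.*

*Proof.* The example is constructed in Section 7. ∎

We next ask over which bases this can happen. The question is local on the base, so we may take $Z=\operatorname{diffspec}T$.

Following Kovacic, an element of a $\Delta$-ring $B$ is a *$\Delta$-zero* if it vanishes in $B_{\mathfrak p}$ for every prime $\Delta$-ideal $\mathfrak p$. We call two homomorphisms $\varphi,\psi\colon T\to B$ *close* if all the differences $\nu_t=\varphi(t)-\psi(t)$ are $\Delta$-zeros. For $F\subseteq T$, let $J(F)\subseteq B$ be the $\Delta$-ideal generated by the $\nu_t$ with $t\in F$. We regard it as a $T$-module through $\varphi$.

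**Theorem 2.2.** *For $Z=\operatorname{diffspec}T$, the following are equivalent.*

1. *The fibre product $X\times_ZY$ exists for all differential schemes $X,Y$ over $Z$.*
2. *Every morphism $X\to Z$ is, locally on $X$, isomorphic to one induced by a homomorphism $T\to R$.*
3. *For every close pair $\varphi,\psi\colon T\to B$ and every point of $Z$, there are a neighbourhood $U$ of that point and a finite set $F\subseteq T$ such that $J(T)_{\mathfrak z}=J(F)_{\mathfrak z}$ for all $\mathfrak z\in U$.*

*Proof.* The main step is Proposition 8.1, and the proof is completed in Section 9. ∎

The criterion is easy to check for the fields that occur in practice.

**Theorem 2.3.** *Let $K$ be one of the following:*

- *a field of constants;*
- *an ordinary differential field of finite differential transcendence degree over $\mathbb Q$;*
- *a differentially closed field;*
- *the fraction field of the ring of formal, convergent or entire power series in $d$ variables over $\mathbb C$, with the partial derivatives.*

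*If $Z$ is covered by spectra of differentially finitely generated $K$-algebras, then $X\times_ZY$ exists for arbitrary $X$ and $Y$.*

*On the other hand, let $K=k\langle y_1,y_2,\dots\rangle$ be a field of differential rational functions in infinitely many variables. Then there are two affine differential schemes over $\operatorname{diffspec}K$ that have no product over it.*

*Proof.* See Section 10. ∎

Thus products exist over $\mathbb Q$, fail over $\mathbb Q\langle y_1,y_2,\dots\rangle$, and exist again over the differential closure of that field.

Our last result concerns global sections. For $\mathfrak p,\mathfrak r\in\operatorname{diffspec}R$ put $R_{\mathfrak p,\mathfrak r}=R_{\mathfrak p}\otimes_RR_{\mathfrak r}$. This is a localization of $R$, and its primes are the primes of $R$ contained in $\mathfrak p\cap\mathfrak r$, differential or not. A section $s\in\widehat R$ is *single-valued* if its germs $s_{\mathfrak p}$ and $s_{\mathfrak r}$ agree in $R_{\mathfrak p,\mathfrak r}$ for all $\mathfrak p,\mathfrak r$.

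**Theorem 2.4.** *The following are equivalent:*

1. *$\operatorname{diffspec}R\to\operatorname{diffspec}\widehat R$ is an isomorphism;*
2. *the canonical map $\widehat R\to\widehat{\widehat R}$ is an isomorphism;*
3. *every element of $\widehat R$ is single-valued.*

*They fail for a differentially finitely presented $\mathbb Q$-algebra.*

*Proof.* The equivalence is proved in Section 5.2, and the algebra is that of Example 3.1. ∎

In particular, Trushin's homeomorphism need not be an isomorphism of differential schemes.

# Part I. Single-valued sections

## 3. Definitions and examples

We write $[S]$ for the $\Delta$-ideal generated by $S$, and we say *$\Delta$-prime* for a prime $\Delta$-ideal.

For a prime $\mathfrak q$ and $\delta\in\Delta$, the set
$$\mathfrak q_\delta=\{b:\delta^nb\in\mathfrak q\text{ for all }n\ge0\}$$
is the largest $\delta$-stable ideal in $\mathfrak q$, and it is prime [Ke2, Proposition 1.5]. Applying this to $\delta_1,\dots,\delta_d$ in turn shows that the largest $\Delta$-ideal $\mathfrak q_\#$ in $\mathfrak q$ is prime. Hence every proper $\Delta$-ideal lies in a $\Delta$-prime, and the nilradical is the intersection of the $\Delta$-primes.

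The space $X=\operatorname{diffspec}R$ is the subspace of $\Delta$-primes in $\operatorname{Spec}R$. It is quasi-compact by the previous paragraph. A section of $\mathcal O_X$ is a family of germs $s_{\mathfrak p}\in R_{\mathfrak p}$ that is locally given by a fraction. The stalks are the rings $R_{\mathfrak p}$, and the open sets $D(f)\cong\operatorname{diffspec}R_f$ form a basis.

A *differential scheme* is a locally ringed space with an action of $\Delta$ on its structure sheaf that is locally of this form. Morphisms are morphisms of locally ringed spaces that commute with $\Delta$. As for schemes, there is a natural bijection [Ke1]
$$\operatorname{Hom}(W,\operatorname{diffspec}R)\cong\operatorname{Hom}(R,\Gamma(W,\mathcal O_W)).\tag{3.1}$$
We write $R^\flat\subseteq\widehat R$ for the $\Delta$-subring of single-valued sections. It contains the image of $R$.

**Example 3.1.** Let $R$ be generated by $u,x,e$, all killed by $\delta_2,\dots,\delta_d$, subject to
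$$\delta_1u=0,\qquad\delta_1x=u(u-1),\qquad xe=0.$$
A $\Delta$-prime that does not contain $u(u-1)$ cannot contain $x$, so the germ of $e$ vanishes there. Hence there is a section $s$ equal to $e$ on $D(u)$ and to $0$ on $D(u-1)$.

We have $R/[e]=A:=\mathbb Q[u,x]$. Let $\mathfrak p,\mathfrak r,\mathfrak q$ be the preimages of $(u,x)$, $(u-1,x)$ and $(x)$. The first two are $\Delta$-primes, and both contain $\mathfrak q$. Map $R$ to the square-zero extension $A\oplus A[x^{-1}]/A$ by sending $e$ to the class of $1/x$. This shows that $e\ne0$ in $R_{\mathfrak q}$. Since $s_{\mathfrak p}=0$ and $s_{\mathfrak r}=e$, the section $s$ is not single-valued.

## 4. Differential zeros

An element is a $\Delta$-zero exactly when its annihilator generates the unit $\Delta$-ideal. The $\Delta$-zeros form a $\Delta$-ideal. They are nilpotent, and they are preserved by homomorphisms. The use of torsion theories in this setting goes back to Buium [Bu].

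**Lemma 4.1.** *A $\Delta$-ideal that consists of $\Delta$-zeros and is finitely generated as an ordinary ideal is zero.*

*Proof.* Its annihilator is a $\Delta$-ideal. By finite generation, this annihilator lies in no $\Delta$-prime, so it is the unit ideal. ∎

Put $\partial=\delta_1\delta_2\cdots\delta_d$. We say that an element $b_0$ of a $\Delta$-ring is *infinitely integrable* if the ring contains a sequence $b_1,b_2,\dots$ with $\partial b_{n+1}=b_n$ for all $n\ge0$. The order computation in the next proof is the one familiar from Kashiwara's theorem on $D$-modules.

**Lemma 4.2.** *If $b_0,b_1,\dots$ are $\Delta$-zeros of $B$ and $\partial b_{n+1}=b_n$ for all $n$, then $b_0=0$.*

*Proof.* We first treat a single derivation $\delta$. Suppose that $b_0\neq0$ and localize at a prime $\mathfrak n$ minimal over its annihilator. Then $b_0$ remains non-zero, so $\mathfrak n$ is not $\delta$-stable. Thus there is $x\in\mathfrak n$ such that $\delta x$ is a unit, and some power of $x$ kills $b_0$.

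Let $N$ be the ideal of elements killed by a power of $x$. For $0\ne w\in N$, let $e=e(w)\geq1$ be least with $x^ew=0$. Differentiating gives
$$x^e\,\delta w=-e\,x^{e-1}(\delta x)\,w\ne0,\qquad x^{e+1}\delta w=0.$$
So $N$ is $\delta$-stable and $e(\delta w)=e(w)+1$.

In $B/N$, the ideal $(b_1,\dots,b_n)$ is $\delta$-stable, hence zero by Lemma 4.1. Therefore $b_n\in N$, and $e(b_0)=e(b_n)+n$ for every $n$. This is impossible.

Applying this case to $B_{\mathfrak q}$, all of whose $\delta$-stable primes lie in $\mathfrak q_\delta$, gives the following statement.

$(*)$ *If $\delta c_{n+1}=c_n$ for all $n$ and $c_0\neq0$ in $B_{\mathfrak q}$, then some $c_n$ is non-zero in $B_{\mathfrak q_\delta}$.*

Now let $d$ be arbitrary. For $\alpha\in\mathbb N^d$ put
$$b_\alpha=\delta_1^{\,n-\alpha_1}\cdots\delta_d^{\,n-\alpha_d}\,b_n,$$
which is independent of $n\ge\max_i\alpha_i$. These elements are $\Delta$-zeros, and $\delta_i$ lowers the $i$-th index by one. Suppose that $b_0\ne0$ in $B_{\mathfrak q}$ for some prime $\mathfrak q$. Applying $(*)$ to $\delta_1,\dots,\delta_d$ in turn produces a $b_\alpha$ that is non-zero at the $\Delta$-prime $\mathfrak q_\#$, a contradiction. ∎

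**Corollary 4.3.** *Let $\varphi,\psi\colon T\to B$ be close.*

1. *They agree on every infinitely integrable element of $T$.*
2. *Let $K_0\subseteq K_1$ be $\Delta$-subfields of $T$, with $K_1/K_0$ of finite transcendence degree. If $\varphi$ and $\psi$ agree on $K_0$, then they agree on $K_1$.*

*Proof.* The first point is Lemma 4.2 applied to the differences.

For the second, let $t\in K_1$ and let $t_1,\dots,t_n$ be a transcendence basis of $K_1/K_0$. The field $L$ generated over $K_0$ by $t$, the $t_i$ and the $\delta_jt_i$ is $\Delta$-stable, as one sees by differentiating minimal polynomials over $K_0(t_1,\dots,t_n)$. The differences of these finitely many generators generate an ideal modulo which $\varphi$ and $\psi$ agree on $L$. This ideal therefore equals the $\Delta$-ideal $J(L)$, and it vanishes by Lemma 4.1. ∎

## 5. Adjoining sections to a chart

### 5.1 The ring of single-valued sections

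**Lemma 5.1.** *For $\Delta$-primes $\mathfrak p,\mathfrak r$ of $B$, the two germ maps $\widehat B\to B_{\mathfrak p,\mathfrak r}$ are close.*

*Consequently, let $j\colon\operatorname{diffspec}B\to\operatorname{diffspec}C$ be a morphism and let $\mathfrak q\subseteq\mathfrak p\cap\mathfrak r$ be a prime of $B$. Then the two maps*
$$C\to C_{j(\mathfrak p)}\to B_{\mathfrak p}\to B_{\mathfrak q},\qquad C\to C_{j(\mathfrak r)}\to B_{\mathfrak r}\to B_{\mathfrak q}$$
*pull the maximal ideal back to the same prime $\mathfrak c$. In particular, $C_{\mathfrak c}$ is a localization of both stalks $C_{j(\mathfrak p)}$ and $C_{j(\mathfrak r)}$.*

*Proof.* A $\Delta$-prime of $B_{\mathfrak p,\mathfrak r}$ is a point $\mathfrak n$ that lies in every neighbourhood of $\mathfrak p$ and of $\mathfrak r$. So $s_{\mathfrak p}$ and $s_{\mathfrak r}$ both map to $s_{\mathfrak n}$. The second claim follows because $\Delta$-zeros are nilpotent. ∎

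**Corollary 5.2.** *Infinitely integrable elements of $\widehat R$ are single-valued. If $R$ is reduced, Noetherian or AAD, then $R^\flat=\widehat R$.*

*Proof.* The first claim follows from Lemma 5.1 and Corollary 4.3. Each of the three properties passes to $R_{\mathfrak p,\mathfrak r}$ and excludes non-zero $\Delta$-zeros. In the Noetherian case this is Lemma 4.1. ∎

The reduced case of the next proposition is close to [Tr, Lemma 2.5].

**Proposition 5.3.** *For each $\mathfrak p\in X=\operatorname{diffspec}R$, the germ map $R^\flat\otimes_RR_{\mathfrak p}\to R_{\mathfrak p}$ is bijective. The canonical morphism $X\to\operatorname{diffspec}R^\flat$ is an isomorphism.*

*Proof.* Surjectivity is clear. Let $s\in R^\flat$ satisfy $s_{\mathfrak p}=0$. Near any point $\mathfrak r$, write $s=a/f$. Then $a=0$ in $R_{\mathfrak p,\mathfrak r}$, so $gha=0$ for some $g\notin\mathfrak p$ and $h\notin\mathfrak r$. Thus $gs$ vanishes near $\mathfrak r$. By quasi-compactness, a finite product of such elements $g$ kills $s$. This proves injectivity.

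It follows that exactly one prime of $R^\flat$ lies over each $\mathfrak p\in X$, and that it is a $\Delta$-prime with local ring $R_{\mathfrak p}$. So $\operatorname{diffspec}R^\flat\to X$ is bijective on points and on stalks. The canonical morphism is a section of it, so both are isomorphisms. ∎

### 5.2 Proof of Theorem 2.4

Let $\eta\colon X\to\operatorname{diffspec}\widehat R$ and $\iota\colon\widehat R\to\widehat{\widehat R}$ be the canonical maps, and let $\sigma\colon\operatorname{diffspec}\widehat R\to X$ be induced by $R\to\widehat R$. By (3.1), we have $\sigma\eta=1$ and $\Gamma(\eta)\iota=1$. Hence (1) implies (2).

Conversely, assume (2). Then $\Gamma(\eta)$ is invertible, so its two sections $\Gamma(\sigma)$ and $\iota$ coincide. Under (3.1), the morphism $\eta\sigma$ corresponds to $\Gamma(\sigma)\Gamma(\eta)\iota=\iota$. So $\eta\sigma=1$, which proves (1).

Proposition 5.3 shows that (3) implies (1). Finally, assume (1), and let $\mathfrak q\subseteq\mathfrak p\cap\mathfrak r$ be prime. Lemma 5.1, applied to $\eta$, gives a prime $\mathfrak c$ of $\widehat R$ and two maps $\widehat R_{\mathfrak c}\to R_{\mathfrak q}$, induced by the germs at $\mathfrak p$ and at $\mathfrak r$. Both are bijective, because $\eta$ is bijective on stalks. Both are left inverse to the canonical map $R_{\mathfrak q}\to\widehat R_{\mathfrak c}$, so they are equal. Since $\mathfrak q$ was an arbitrary prime of $R_{\mathfrak p,\mathfrak r}$, we obtain (3). ∎

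# Part II. Obstructions to fibre products

## 6. Points and stalks

A fibre product of differential schemes is not a priori a fibre product of locally ringed spaces, so we have to extract its stalks from the universal property. We do this by mapping out of local objects, the technique used to identify the points and stalks of a general spectrum in [JPV].

Call a ring *$\Delta$-local* if it is local and its maximal ideal is a $\Delta$-ideal.

**Lemma 6.1.** *Let $L$ be $\Delta$-local and let $W$ be a differential scheme. Morphisms $\operatorname{diffspec}L\to W$ correspond naturally to pairs consisting of a point $w\in W$ and a local homomorphism $\mathcal O_{W,w}\to L$.*

*Proof.* The only neighbourhood of the closed point of $\operatorname{diffspec}L$ is the whole space. Hence $\widehat L=L$, and a morphism factors through any chart $\operatorname{diffspec}C$ containing the image $w$ of the closed point. By (3.1), it is given by a homomorphism $C\to L$, that is, by a local homomorphism $C_w\to L$. ∎

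**Proposition 6.2.** *Suppose that $P=X\times_ZY$ exists, and let $w\in P$ lie over $x,y,z$. Then $\mathcal O_{P,w}$ is the localization of $\mathcal O_{X,x}\otimes_{\mathcal O_{Z,z}}\mathcal O_{Y,y}$ at the preimage of the maximal ideal of $\mathcal O_{P,w}$.*

*Proof.* Let $L$ be this localization. It is $\Delta$-local and comes with a local homomorphism $\alpha\colon L\to\mathcal O_{P,w}$. The maps from $\mathcal O_{X,x}$ and $\mathcal O_{Y,y}$ to $L$ are local. By Lemma 6.1 and the universal property, they determine a point $w'\in P$ and a local homomorphism $\beta\colon\mathcal O_{P,w'}\to L$.

The pairs $(w',\alpha\beta)$ and $(w,1)$ define morphisms $\operatorname{diffspec}\mathcal O_{P,w}\to P$ with the same projections. So $w'=w$ and $\alpha\beta=1$. The endomorphism $\beta\alpha$ of $L$ fixes the images of both tensor factors, so it is the identity too. ∎

## 7. A missing fibre

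We prove Theorem 2.1. The idea is to let infinitely many copies of Example 3.1 accumulate at one point.

### 7.1 The construction

Write $\delta=\delta_1$. The derivations $\delta_2,\dots,\delta_d$ will kill all the generators introduced below. Let
$$A=k[t,u,x],\qquad\delta t=\delta u=0,\qquad\delta x=u(u-t).$$
For $n\ge1$, consider the primes
$$\mathfrak q_n=(t-n,x),\qquad\mathfrak p_n=(t-n,x,u),\qquad\mathfrak r_n=(t-n,x,u-n).$$
The $\Delta$-primes containing $\mathfrak q_n$ are exactly the two maximal ideals $\mathfrak p_n$ and $\mathfrak r_n$. The ideal $\mathfrak o=(t,u,x)$ is also a $\Delta$-prime.

Put $A_n=A/(t-n)$. Let $M_n\subseteq A_n[x^{-1}]/A_n$ be the $\Delta$-submodule generated by the class $m_n$ of $1/x$. The annihilator of $m_n$ is $\mathfrak q_n$. Put $M=\bigoplus_{n\ge1}M_n$.

To obtain a finitely generated algebra, we make $M$ a quotient of a symmetric square. Let $E$ be the free $A$-module on $e_0,e_1,\dots$, with $\delta e_i=e_{i+1}$. Identify $e_ie_j$ with the symmetric polynomial $\frac12(\xi^i\zeta^j+\xi^j\zeta^i)$. On the $\mathbb Q$-span of these products, $\delta$ becomes multiplication by $\xi+\zeta$, and $e_n^2$ becomes $(\xi\zeta)^n$. Hence the elements $\delta^i(e_n^2)$, for $i,n\ge0$, form an $A$-basis of $\operatorname{Sym}^2_AE$. We obtain a surjective $A$-linear map commuting with $\Delta$,
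$$\mu\colon\operatorname{Sym}_A^2E\to M,\qquad\delta^i(e_n^2)\mapsto\delta^im_n,$$
where $m_0=0$.

Let $R=A\oplus E\oplus M$, where the product on $E$ is $\mu$ and $EM=M^2=0$. This $k$-algebra is differentially generated by $t,u,x,e_0$. Since $E\oplus M$ is nilpotent, we identify the primes of $R$ with those of $A$.

On $X=\operatorname{diffspec}R$, the germ of $m_n$ vanishes away from the closed points $\mathfrak p_n$ and $\mathfrak r_n$. So there is a section $s_n$ equal to $m_n$ on $X\setminus\{\mathfrak p_n\}$ and to $0$ on $X\setminus\{\mathfrak r_n\}$. Its only non-zero germ is at $\mathfrak r_n$. We define $X\to Z$ by $y_n\mapsto s_n$.

### 7.2 Non-existence

Suppose that the fibre product $P$ of $X$ and the origin exists. The sections $s_n$ pull back to zero on $\operatorname{diffspec}A$, so we get a morphism $j\colon\operatorname{diffspec}A\to P$.

By Proposition 6.2, the stalk of $P$ at $j(\mathfrak p)$ is the quotient of $R_{\mathfrak p}$ by the $\Delta$-ideal generated by the germs of all the $s_n$. The morphism $j$ induces the obvious map from this quotient to $A_{\mathfrak p}$. Since $M_{\mathfrak r_n}=(M_n)_{\mathfrak r_n}$, we find
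$$\mathcal O_{P,j(\mathfrak p_n)}=R_{\mathfrak p_n},\qquad\mathcal O_{P,j(\mathfrak r_n)}=(R/M)_{\mathfrak r_n}.$$

Choose a chart $\operatorname{diffspec}C$ around $j(\mathfrak o)$, and choose $g\in A\setminus\mathfrak o$ such that $j$ maps $D(g)$ into it. The polynomials $g(t,0,0)$ and $g(t,t,0)$ are non-zero, so $\mathfrak p_n,\mathfrak r_n\in D(g)$ for some $n$. Lemma 5.1, applied to $B=A_g$ and $\mathfrak q_n$, gives isomorphisms of $\Delta$-rings
$$R_{\mathfrak q_n}\cong C_{\mathfrak c}\cong(R/M)_{\mathfrak q_n}.$$

On the left, $m_n$ is a non-zero $\Delta$-zero, since $xm_n=0$ and $\delta x$ is a unit. The ring on the right is $A_{\mathfrak q_n}\oplus E_{\mathfrak q_n}$, a free module over the domain $A_{\mathfrak q_n}$. It embeds in its localization at the $\Delta$-prime $E_{\mathfrak q_n}$, so it has no non-zero $\Delta$-zeros. This contradiction proves Theorem 2.1. ∎

## 8. Adjoining integrals

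We now show that every such failure of single-valuedness destroys some fibre product.

Call a homomorphism $\Phi\colon T\to\widehat R$ *locally single-valued* if every point of $\operatorname{diffspec}R$ has a neighbourhood $D(f)$ such that
$$\Phi(t)_{\mathfrak p}=\Phi(t)_{\mathfrak r}\ \text{ in }R_{\mathfrak p,\mathfrak r}\qquad\text{for all }t\in T\text{ and all }\mathfrak p,\mathfrak r\in D(f).$$
This says that $\Phi$, restricted to $D(f)$, takes values in $(R_f)^\flat$.

For a $\Delta$-ring $R$, let $R^\sharp$ be obtained by adjoining $\Delta$-indeterminates $v_{a,n}$, for $a\in R$ and $n\ge1$, subject to
$$\partial v_{a,1}=a,\qquad\partial v_{a,n+1}=v_{a,n}.$$
Every element of $R$ is infinitely integrable in $R^\sharp$. As an $R$-algebra, $R^\sharp$ is the polynomial ring in the variables $\theta v_{a,n}$, where $\theta$ runs over the monomials in $\Delta$ not divisible by $\partial$.

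**Proposition 8.1.** *Let $X=\operatorname{diffspec}R\to Z=\operatorname{diffspec}T$ be given by $\Phi\colon T\to\widehat R$. If*
$$P=\operatorname{diffspec}R^\sharp\times_Z\operatorname{diffspec}T^\sharp$$
*exists, then $\Phi$ is locally single-valued.*

*Proof.* For a ring $B$ with homomorphisms from $R$ and $T$, put $B^*=R^\sharp\otimes_RB\otimes_TT^\sharp$. This is a polynomial ring over $B$. For $\mathfrak p\in X$, we form $R_{\mathfrak p}^*$ using the germ map $t\mapsto\Phi(t)_{\mathfrak p}$.

*Step 1: a morphism into $P$.* Let $A$ be the ring of global sections of $\operatorname{diffspec}R_{\rm red}$. It receives a map from $T$ through $\widehat R$. By Corollary 5.2 and Proposition 5.3,
$$\operatorname{diffspec}A\cong\operatorname{diffspec}R_{\rm red},\qquad A\otimes_RR_{\mathfrak p}=(R_{\mathfrak p})_{\rm red}\quad\text{for }\mathfrak p\in X.$$
So a prime $\mathfrak q$ of $R$ that is contained in a point of $X$ has a unique prime of $A$ over it. Let $\mathfrak q^*$ be the prime of $A^*$ generated by the latter. The assignment $\mathfrak q\mapsto\mathfrak q^*$ preserves inclusions and takes $\Delta$-primes to $\Delta$-primes.

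The composite $\operatorname{diffspec}A\to X\to Z$ is induced by $T\to A$. Hence the maps from $R^\sharp$ and $T^\sharp$ to $A^*$ define a morphism $j\colon\operatorname{diffspec}A^*\to P$.

*Step 2: stalks.* By Proposition 6.2, the stalk at $j(\mathfrak p^*)$ is a localization of $R_{\mathfrak p}^*$. Its map to $A^*_{\mathfrak p^*}$ is induced by $R_{\mathfrak p}\to(R_{\mathfrak p})_{\rm red}$ on coefficients. Therefore this stalk is the localization of $R_{\mathfrak p}^*$ at the prime generated by $\mathfrak p$. For $\mathfrak q\subseteq\mathfrak p$, the preimage of $\mathfrak q^*$ in it is generated by $\mathfrak q$.

*Step 3: comparison in a chart.* Fix $\mathfrak o\in X$ and a chart $V=\operatorname{diffspec}C$ around $j(\mathfrak o^*)$. Choose $g\in A^*\setminus\mathfrak o^*$ such that $j$ maps $D(g)$ into $V$. Some coefficient of the polynomial $g$ does not vanish at $\mathfrak o$. Hence there is $f\in R\setminus\mathfrak o$ such that $\mathfrak p^*\in D(g)$ for all $\mathfrak p\in D(f)$.

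Let $\mathfrak p,\mathfrak r\in D(f)$, and let $\mathfrak q\subseteq\mathfrak p\cap\mathfrak r$ be prime. Lemma 5.1, applied to $B=A^*_g$ and $\mathfrak q^*$, gives a prime $\mathfrak c$ of $C$ and two maps
$$R_{\mathfrak p}\to\mathcal O_{P,j(\mathfrak p^*)}\to C_{\mathfrak c},\qquad R_{\mathfrak r}\to\mathcal O_{P,j(\mathfrak r^*)}\to C_{\mathfrak c}.$$
By Step 2, $C_{\mathfrak c}$ is a polynomial ring over $R_{\mathfrak q}$, localized at the prime generated by $\mathfrak q$. The first map thus factors through a homomorphism $\lambda\colon R_{\mathfrak q}\to C_{\mathfrak c}$ that is flat and local, hence injective.

The pullbacks to $V$ of elements of $R$ and of $T$ are infinitely integrable, because they come through $R^\sharp$ and $T^\sharp$. By Corollary 5.2, they are single-valued with respect to $C$. For elements of $R$, this says that our two maps agree on $R$. So the second map also factors through $\lambda$. For $t\in T$, it then says that
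$$\lambda(\Phi(t)_{\mathfrak p})=\lambda(\Phi(t)_{\mathfrak r}).$$
Hence the two germs agree in $R_{\mathfrak q}$. As $\mathfrak q$ was arbitrary, they agree in $R_{\mathfrak p,\mathfrak r}$. ∎

# Part III. Bases over which fibre products exist

## 9. Proof of the criterion

We show that each condition of Theorem 2.2 is equivalent to the following one.

**(S)** *For every $R$, every homomorphism $T\to\widehat R$ is locally single-valued.*

### 9.1 Construction of fibre products

Assume (S). A morphism $\operatorname{diffspec}R\to Z$ is then given, on a neighbourhood $D(f)$ of any point, by a homomorphism $T\to(R_f)^\flat$. Since $D(f)\cong\operatorname{diffspec}(R_f)^\flat$ by Proposition 5.3, condition (2) holds.

Assume (2). For morphisms induced by $T\to R$ and $T\to R'$, the fibre product is $\operatorname{diffspec}(R\otimes_TR')$, by (3.1). These local fibre products glue exactly as for schemes [H, Theorem II.3.3]. That argument uses only restriction to open subspaces and gluing along them. So (1) holds.

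Finally, (1) implies (S) by Proposition 8.1.

*Remark.* The same gluing argument shows that (1) holds for an arbitrary differential scheme $Z$ if and only if it holds for the members of an affine open cover. Combined with Corollary 5.2, the construction also shows that $X\times_ZY$ exists over any base when $X$ and $Y$ are covered by spectra of reduced, Noetherian or AAD rings.

### 9.2 Condition (3) implies (S)

Given $\Phi\colon T\to\widehat R$, put $B=\prod_{\mathfrak p,\mathfrak r}R_{\mathfrak p,\mathfrak r}$, where the product runs over all pairs of points. Define $\varphi,\psi\colon T\to B$ by taking germs at $\mathfrak p$ and at $\mathfrak r$ respectively.

These maps are close. Indeed, for $t\in T$ choose a finite cover by sets $D(f_i)$ on which $\Phi(t)=a_i/f_i$, and assign to each point a member of the cover that contains it. This splits $B$ into finitely many factors $B_{ij}$. The component of $\nu_t$ in $B_{ij}$ is the image of $a_i/f_i-a_j/f_j$, which is a $\Delta$-zero of $R_{f_if_j}$.

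Let $\mathfrak o\in\operatorname{diffspec}R$, and take $U$ and $F$ as in (3) for its image in $Z$. Choose a neighbourhood $D(f)$ of $\mathfrak o$ that maps into $U$ and on which each $\Phi(t)$, $t\in F$, is given by an element of $R_f$.

For $\mathfrak p,\mathfrak r\in D(f)$, the projection $B\to R_{\mathfrak p,\mathfrak r}$ kills $J(F)$. It also inverts $\varphi(T\setminus\mathfrak z)$, where $\mathfrak z\in U$ is the image of $\mathfrak p$. It therefore kills $J(T)$, as required.

### 9.3 Condition (S) implies (3)

Suppose that (3) fails for a close pair $\varphi,\psi\colon T\to B$ at a point $\mathfrak z_0$. We build a homomorphism $\Phi$ that is not locally single-valued. As in Example 3.1, a constant $u$ will allow us to glue $\varphi$ to $\psi$. A family of idempotents will make the resulting defects accumulate at one point.

*The ring.* Let $B'$ be obtained from $B$ by adjoining constants $\varepsilon_t$, for $t\in T$, subject to the differential relations
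$$\varepsilon_t^2=\varepsilon_t,\qquad(1-\varepsilon_t)\nu_t=0.$$
Let $B'_0\subseteq B'$ be the subring generated by $\varphi(T)$, $\psi(T)$ and the $\varepsilon_t$. With a new constant indeterminate $u$ and $h=u(u-1)$, put
$$S=B_0'[u]+hB'[u]\subseteq B'[u].$$
Let $\mathfrak a\subseteq S$ be the $\Delta$-ideal generated by the $\varepsilon_t$. Let $R=T\oplus\mathfrak a$, with multiplication
$$(t,a)(t',a')=(tt',\ \varphi(t)a'+\varphi(t')a+aa').$$
The homomorphism $\pi\colon R\to S$ given by $\pi(t,a)=\varphi(t)+a$ maps $\varepsilon_tR$ isomorphically onto $\varepsilon_tS$. It therefore identifies the open set $X^\circ=\bigcup_tD(\varepsilon_t)$ of $X=\operatorname{diffspec}R$ with an open subspace of $\operatorname{diffspec}S$.

*The homomorphism.* The elements $\nu_t$ are $\Delta$-zeros in $S_h=B'[u,h^{-1}]$. Hence there is a homomorphism $\Psi\colon T\to\widehat S$ equal to $\varphi$ on $D(u-1)$ and to $\psi$ on $D(u)$.

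Define $\Phi(t)$ to be $\Psi(t)$ on $X^\circ$ and $(t,0)$ on $D(1-\varepsilon_t)$. These two open sets cover $X$. The two definitions agree on the intersection, because $\nu_t$ vanishes there. At a point outside $X^\circ$, the germ of $\Phi(t)$ is $(t,0)$ for every $t$. Checking on germs, we see that $\Phi\colon T\to\widehat R$ is a homomorphism.

*Two points in each neighbourhood.* Let $\mathfrak o=\mathfrak z_0\oplus\mathfrak a\in X$, and let $f=(g,a)\notin\mathfrak o$. Then $g\notin\mathfrak z_0$, and $a$ lies in the ideal generated by the $\varepsilon_t$ with $t$ in some finite set $F$. Since (3) fails, there are $\mathfrak z\in D(g)$ and $t_0\in T$ such that
$$\nu_{t_0}\ne0\quad\text{in}\quad\overline B=(B/J(F))_{\mathfrak z}.$$
Extend $B\to\overline B$ to $B'$ by sending $\varepsilon_t$ to $0$ for $t\in F$ and to $1$ otherwise. This gives a homomorphism
$$\kappa\colon R\xrightarrow{\ \pi\ }S\to\overline B[u],\qquad\kappa(f)=\varphi(g).$$

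For $b\in R$, the values $\kappa(b)(0)$ and $\kappa(b)(1)$ lie in the subring $\overline B_0$ generated by $\varphi(T)$ and $\psi(T)$. The $\nu_t$ are nilpotent, so $\varphi\colon T\to(\overline B_0)_{\rm red}$ is surjective. Its kernel lies in $\mathfrak z$, because the elements outside $\mathfrak z$ become units of the non-zero ring $\overline B$. Thus $\mathfrak z$ is the preimage of a $\Delta$-prime $\mathfrak n$ of $\overline B_0$, and every element of $\overline B_0\setminus\mathfrak n$ is a unit of $\overline B$. Put
$$\mathfrak p=\{b:\kappa(b)(0)\in\mathfrak n\},\qquad\mathfrak r=\{b:\kappa(b)(1)\in\mathfrak n\}.$$
These are points of $D(f)$.

*The two germs.* Choose $t_1\in T\setminus F$ and write $\varepsilon=\varepsilon_{t_1}$. Then $\kappa(\varepsilon)=1$, so $\mathfrak p,\mathfrak r\in X^\circ$. As points of $\operatorname{diffspec}S$, they lie in $D(u-1)$ and $D(u)$ respectively. The germs $\Phi(t_0)_{\mathfrak p}$ and $\Phi(t_0)_{\mathfrak r}$ are therefore represented by the elements $\varepsilon\varphi(t_0)$ and $\varepsilon\psi(t_0)$ of $\mathfrak a$.

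A polynomial in $\overline B[u]$ whose value at $0$ or at $1$ is a unit is not a zero divisor. So $\kappa$ extends to a map from $R_{\mathfrak p,\mathfrak r}$ to the total ring of fractions of $\overline B[u]$. This map sends the difference of the two germs to $\nu_{t_0}\ne0$.

Since $D(f)$ was an arbitrary basic neighbourhood of $\mathfrak o$, condition (S) fails. This completes the proof of Theorem 2.2. ∎

## 10. Further examples

We finish by proving Theorem 2.3. Call $T$ *finitely determined* if there is a finite set $F\subseteq T$ such that any two close homomorphisms out of $T$ that agree on $F$ are equal.

Given any close pair $T\to B$, we may apply this property to the induced pair $T\to B/J(F)$. It gives $J(T)=J(F)$. So all fibre products over a finitely determined ring exist, by Theorem 2.2. A differentially finitely generated algebra over a finitely determined ring is again finitely determined. By the remark in Section 9.1, the first half of Theorem 2.3 thus reduces to showing that each of the listed fields is finitely determined.

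### 10.1 Constants and fields of finite degree

If $K$ is a field of constants, take $F=\emptyset$ and apply Corollary 4.3(2) to $\mathbb Q\subseteq\mathbb Q(t)$ for each $t\in K$.

If $K$ is ordinary of finite differential transcendence degree, let $F$ be a differential transcendence basis and put $K_0=\mathbb Q\langle F\rangle$. For each $t\in K$, the field $K_0\langle t\rangle$ has finite transcendence degree over $K_0$, so the same corollary applies.

### 10.2 Fields with enough integrals

A field generated by infinitely integrable elements is finitely determined with $F=\emptyset$, by Corollary 4.3(1).

If $K$ is differentially closed and $a\in K$, then $K\{v\}/[\partial v-a]$ is a polynomial ring over $K$. The equation $\partial v=a$ is therefore consistent and has a solution in $K$. So every element of $K$ is infinitely integrable.

Termwise integration shows that $\partial$ is surjective on formal, convergent and entire power series. Their fraction fields are thus generated by infinitely integrable elements.

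### 10.3 A field without products

Let $K=k\langle y_1,y_2,\dots\rangle$. Give $K[x]$ the derivations with $\delta_1x=1$ and $\delta_ix=0$ for $i>1$. Form the square-zero extension
$$B=K[x]\oplus N,\qquad N=\bigoplus_{n\ge1}K[x,x^{-1}]/K[x],$$
and let $m_n$ be the class of $1/x$ in the $n$-th summand. Every element of $N$ is killed by a power of $x$, so it is a $\Delta$-zero.

Let $\varphi\colon K\to B$ be the inclusion. The substitution $y_n\mapsto y_n+m_n$ sends non-zero differential polynomials over $k$ to units of $B$. It therefore extends to a homomorphism $\psi\colon K\to B$, which is congruent to $\varphi$ modulo $N$. Hence $\varphi$ and $\psi$ are close.

For finite $F$, the ideal $J(F)$ lies in finitely many summands of $N$, whereas $J(K)$ contains every $m_n$. So condition (3) fails. Section 9.3 then produces a homomorphism $K\to\widehat R$ that is not locally single-valued. By Proposition 8.1, $\operatorname{diffspec}R^\sharp$ and $\operatorname{diffspec}K^\sharp$ have no product over $\operatorname{diffspec}K$. ∎

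## References

[Ba] C. Bardavid, *Vector fields and differential schemes*, arXiv:1011.1806.

[Bu] A. Buium, *Ritt schemes and torsion theory*, Pacific J. Math. 98 (1982), 281–293.

[CF] G. Carrà Ferro, *Kolchin schemes*, J. Pure Appl. Algebra 63 (1990), 13–27.

[H] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[JPV] J. Jurka, T. Perutka, L. Vokřínek, *Constructing generalized schemes using cone injectivity*, arXiv:2201.03516.

[Ke1] W. F. Keigher, *Adjunctions and comonads in differential algebra*, Pacific J. Math. 59 (1975), 99–112.

[Ke2] W. F. Keigher, *Prime differential ideals in differential rings*, in: Contributions to Algebra, Academic Press, 1977, 239–249.

[Ko1] J. J. Kovacic, *Differential schemes*, in: Differential Algebra and Related Topics, World Scientific, 2002, 71–94.

[Ko2] J. J. Kovacic, *Global sections of diffspec*, J. Pure Appl. Algebra 171 (2002), 265–288.

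[NT] B. Noohi, I. Tomašić, *Galois theory of differential schemes*, arXiv:2407.21147.

[Tr] D. Trushin, *Global sections of structure sheaves of Keigher rings*, Proc. Amer. Math. Soc. 140 (2012), 505–511.
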